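\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\LARGE\bf Absolutely trianalytic tori\\[2mm] and curved $k$-symplectic structures}
\end{center}
\begin{center}
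Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct irreducible symplectic varieties with $\Q$-factorial terminal
singularities such that every small deformation contains an immersed complex
torus in its smooth locus. The tori have any prescribed even dimension and are
trianalytic for every hyperk\"ahler metric. Thus maximal holonomy does not
prohibit absolutely trianalytic tori. Whether they occur in a smooth compact
manifold of maximal holonomy remains open.

Soldatenkov and Verbitsky introduced $k$-symplectic structures to study such
tori, and asked about curved versions. We prove that for $k\geq5$ a germ of a
$k$-symplectic manifold is determined by its $2$-jet. Neither number can be
lowered. For $k\geq4$ the associated Chern connections coincide only when the
structure is flat, and compact non-flat examples exist for every such $k$.
\end{abstract}

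\tableofcontents

\section{Introduction}

\subsection{Tori in generic hyperk\"ahler varieties}

A subvariety of a hyperk\"ahler manifold is {\bf trianalytic} if it is complex
for each of the structures $I,J,K$. It is {\bf absolutely trianalytic} if this
holds for all hyperk\"ahler metrics compatible with $I$. On a very general
compact hyperk\"ahler manifold every subvariety has this property
(\cite{V1,SV}).

Soldatenkov and Verbitsky \cite{SV} showed that an absolutely trianalytic torus
$T$ in a manifold $M$ of maximal holonomy satisfies
\begin{equation}\label{bound}
b_1(T)\geq 2^{\lfloor (b_2(M)-1)/2\rfloor},
\end{equation}
and they excluded such tori from O'Grady's two examples. The Hilbert schemes of
K3 surfaces were treated by Verbitsky \cite{V2}, and the generalized Kummer
varieties by Kurnosov \cite{Ku}. Hence no known deformation type contains an
absolutely trianalytic torus. It is natural to suspect that maximal holonomy is
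itself the obstruction. We test this on singular symplectic varieties.

\begin{definition}
A {\bf symplectic variety} is a normal variety whose smooth locus carries a
holomorphic symplectic form $\sigma$ that extends holomorphically to a
resolution. A projective symplectic variety is {\bf irreducible} if, for each
connected finite cover \'etale in codimension one, $\sigma$ generates the algebra
of holomorphic forms on the smooth locus of the cover.
\end{definition}

The Ricci-flat metrics in ample classes on such a variety have holonomy
$\operatorname{Sp}(n)$ (\cite{GGK}). The varieties closest to manifolds are the
$\Q$-factorial terminal ones: they have no non-trivial projective crepant
modification, and all their deformations are locally trivial (\cite{N2}).

Tori are easy to find in flat orbifolds, and torus quotients occur as singular
strata, for instance in O'Grady's singular sixfold. Van Geemen and Rapagnetta
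\cite{vGR} study a family of sixfolds of K3$^{[3]}$ type containing Kummer
fourfolds. We ask for more: maximal holonomy, and an actual torus which avoids
the singularities and survives all deformations.

\subsection{$k$-symplectic manifolds}

Fix a $k$-dimensional complex vector space $R$ with a non-degenerate quadratic
form $q$.

\begin{definition}[\cite{SV}]
A {\bf $k$-symplectic structure} on a complex manifold of dimension $4n$ is a
family of closed holomorphic $2$-forms $\omega_a$, linear in $a\in R$, with the
following property at every point. The form $\omega_a$ is non-degenerate if
$q(a)\neq0$, and has rank $2n$ if $q(a)=0$ and $a\neq0$. The structure is
{\bf flat} if locally all $\omega_a$ have constant coefficients in a common
coordinate system. Isomorphisms are required to preserve each $\omega_a$.
\end{definition}

All our structures are thus non-degenerate in the sense of \cite{SV}. A
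{\bf real} $k$-symplectic structure is a family of real analytic forms,
parametrized by a real quadratic space, whose complexification is
$k$-symplectic. An absolutely trianalytic torus in $M$ carries a flat real
structure with $k=b_2(M)$, and this is the source of \eqref{bound}.

Each non-degenerate $3$-dimensional subspace of $R$ determines a unique
torsion-free connection preserving the corresponding forms, called its
{\bf Chern connection} (\cite{JV}). Question 3.1 of \cite{SV} asks whether these
connections all coincide, and what their holonomy is. Question 3.2 asks what
replaces hyperk\"ahler geometry when the structure is real, $q$ is definite and
$k>3$.

\subsection{Main results}

\begin{theorem}\label{A}
For each $m\geq1$ there is a projective irreducible symplectic variety $Y$ with
$\Q$-factorial terminal singularities and $b_2(Y)=6$ which has the following
property. Every small deformation $Y_t$ admits a holomorphic immersion
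\[ T_t\longrightarrow Y_t^{\reg} \]
of a complex torus of dimension $2m$. Its image is trianalytic for the Ricci-flat
metric in each K\"ahler class of $Y_t$.
\end{theorem}

The proof is in Section \ref{tori}. For $m=1$ the two sides of \eqref{bound} are
equal. The construction also gives smooth manifolds of generalized Kummer type
containing $T_t$ along a whole hypersurface in their deformation space
(Proposition \ref{deform}). So the conclusion of Kurnosov's theorem already
fails in Picard number one.

\begin{theorem}\label{B}
Let $k\geq5$. Two germs of $k$-symplectic structures, both real or both complex,
which have isomorphic $2$-jets are isomorphic. For each $k\geq5$ this is false
for $1$-jets. For $k=4$ it is false for jets of any finite order.
\end{theorem}

Germs of hyperk\"ahler metrics ($k=3$) depend on arbitrary functions. By Theorem
\ref{B}, germs with $k\geq5$ depend on finitely many constants in each dimension.

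\begin{theorem}\label{C}
Let $k\geq4$.
\begin{enumerate}
\item[(a)] The Chern connections of a $k$-symplectic manifold all coincide if and
only if the structure is flat.
\item[(b)] For each real or complex $(R,q)$ there is a compact nilmanifold with a
non-flat $k$-symplectic structure.
\item[(c)] If the structure is real and $q$ is definite, then the
pseudo-hyperk\"ahler metrics defined by the $3$-dimensional subspaces of $R$ all
have neutral signature.
\end{enumerate}
\end{theorem}

This answers the first question negatively, and shows that the second does not
lead to Riemannian metrics. Theorems \ref{B} and \ref{C} are proved in Section
\ref{ksymp}.

Several ingredients are classical. The tori come from tensor products of
instantons, an operation studied in \cite{CGT}. Section \ref{ksymp} linearizes
the twistor construction of \cite{HKLR}, with a quadric in place of the conic.
Computing torsion and curvature spaces by Bott's theorem is the method of
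\cite{MS}. In dimension four, systems of closed $2$-forms with constant products
were considered by Salamon and Bryant (see \cite{Sa}), and the almost K\"ahler
metric of \cite{NP} gives a local non-flat example with $k=4$.

\section{$k$-symplectic structures and spinor bundles}\label{ksymp}

Throughout this section $k\geq4$.

\subsection{$k$-symplectic vector spaces and their deformations}

Let $\omega_a\colon V\to V^*$ be a $k$-symplectic structure with constant
coefficients on a vector space $V$. We recall the Clifford action of
\cite[\S2.1]{SV}.

Take $e,b\in R$ with $q(e)=1$ and $b\perp e$, and put
$J_b=\omega_e^{-1}\omega_b$. If $q(b)\neq0$, the rank condition gives $J_b$ two
eigenspaces of half dimension, with eigenvalues $\pm\sqrt{-q(b)}$. Hence
$J_b^2=-q(b)$, and by continuity this holds for all $b\perp e$. The map
$\bar\omega_{te+b}=(t-J_b)\omega_e^{-1}$ is linear in $te+b$, and
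$\bar\omega_a\omega_a=q(a)$. Thus $\omega$ and $\bar\omega$ make $V\oplus V^*$ a
graded $\Cl(R,q)$-module. Both maps are skew, so $\Spin(R,q)$ acts on $V$ and
$V^*$ by dual representations, and $a\mapsto\omega_a$ is equivariant.

For orthonormal $e_1,e_2,e_3\in R$, the product
\begin{equation}\label{metric}
g=e_1e_2e_3=\omega_{e_1}\omega_{e_2}^{-1}\omega_{e_3}\colon V\to V^*
\end{equation}
is symmetric and invertible. On a manifold this is the metric of the triple, and
the Chern connection is its Levi-Civita connection.

Let $Q\subset\PP(R)$ be the quadric $q=0$. The spaces
$F_\zeta=\ker\omega_\zeta=\operatorname{im}\bar\omega_\zeta$ form a subbundle
$F\subset V\otimes\cO_Q$. Let $N$ be the quotient. The forms $\omega_\zeta$
identify $N$ with $N^*(1)$. The resolution
\[
0\to V^*\otimes\cO_{\PP(R)}(-1)\xrightarrow{\ \bar\omega\ }
V\otimes\cO_{\PP(R)}\to N\to0
\]
shows that $H^0(Q,N)=V$.

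\begin{lemma}\label{bott}
The group $H^1(Q,S^jN^*(1))$ vanishes for $j\leq2$. If $k\geq5$, it also vanishes
for $j\geq5$.
\end{lemma}

\begin{proof}
The bundle $N$ is homogeneous under $\Spin(R,q)$. The nilradical of the
stabilizer of $[\zeta]$ is spanned by the products $\zeta w$ with $w\perp\zeta$.
These send $V$ into $F_\zeta$, so they act trivially on $N_\zeta$. Normalize
weights so that $\cO(1)$ has weight $(1;0,\dots,0)$. The weights of the Levi
factor on $N_\zeta$ are then of the form $(\frac12;\pm\frac12,\dots,\pm\frac12)$.

For $k=4$ this says that $N$ is a sum of copies of $\cO(1,0)$ and $\cO(0,1)$ on
$\PP^1\times\PP^1$. The assertion then follows from the K\"unneth formula.

Let $k\geq5$. The bundle $S^jN^*(1)$ is a sum of irreducible homogeneous bundles
with highest weights
\[ \lambda=(1-j/2;\ \mu_1,\mu_2,\dots),\qquad \mu_1\leq j/2 . \]
By Bott's theorem \cite{Bo}, such a bundle has non-zero $H^1$ if and only if
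$s(\lambda+\rho)-\rho$ is dominant for a simple reflection $s$. Here $s$ must be
the unique simple reflection outside the Levi factor, and the resulting weight is
\begin{equation}\label{weight}
(\mu_1-1,\ 2-j/2,\ \mu_2,\dots).
\end{equation}
Since $k\geq5$, dominance implies $\mu_1-1\geq2-j/2\geq0$. Therefore $j$ is $3$
or $4$.
\end{proof}

\begin{definition}
For $d\geq0$, let $Z_d$ be the space of families $h_a$ of closed $2$-forms on
$V$, linear in $a\in R$, with homogeneous coefficients of degree $d$, such that
$h_\zeta(F_\zeta,F_\zeta)=0$ for all $[\zeta]\in Q$. Let $B_d\subset Z_d$ consist
of the Lie derivatives $L_v\omega$, where $v$ is a vector field with homogeneous
coefficients of degree $d+1$.
\end{definition}

\begin{proposition}\label{transform}
There is an isomorphism $Z_d/B_d\cong H^1(Q,S^{d+2}N^*(1))$, equivariant for the
linear automorphisms of $(V,\omega)$.
\end{proposition}

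\begin{proof}
Let $C\subset S^{d+1}V^*\otimes F^*$ be the bundle of $1$-forms along the
translates of $F_\zeta$ which are closed on each translate. The Poincar\'e lemma
with parameters gives an exact sequence
\[ 0\to S^{d+2}N^*\to S^{d+2}V^*\otimes\cO_Q\to C\to0 . \]
We have $H^0(\cO_Q(1))=R^*$ and $H^1(\cO_Q(1))=0$, so
\begin{equation}\label{coker}
H^1(S^{d+2}N^*(1))=
\operatorname{coker}\bigl(R^*\otimes S^{d+2}V^*\to H^0(C(1))\bigr).
\end{equation}

Let $W$ be the space of families $\eta_a$ of $1$-forms, linear in $a$, with
coefficients of degree $d+1$, such that $d\eta\in Z_d$. Restriction to $F$ maps
$W$ to $H^0(C(1))$. This map is onto because $H^1(N^*(1))=0$. Its kernel is
$S^{d+1}V^*\otimes H^0(N^*(1))$, which is the space of contractions
$\iota_v\omega$. So the right side of \eqref{coker} is the quotient of $W$ by the
exact families and the contractions. The de Rham differential identifies this
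quotient with $Z_d/B_d$.
\end{proof}

\subsection{Finite determinacy and the Chern connections}

\begin{proof}[Proof of the first assertion of Theorem \ref{B}]
We may assume that $\omega,\omega'$ are germs at $0\in V$ which agree up to order
two. Let $\omega^0$ be their value at $0$. Suppose that
\[ \omega'-\omega=h+O(|x|^{d+1}), \]
where $h$ is homogeneous of degree $d\geq3$. Each $h_a$ is closed.

Let $[\zeta]\in Q$ and $u,w\in F_\zeta$. The forms $\omega_\zeta$ and
$\omega'_\zeta$ have constant rank, so we can extend $u$ to a section of
$\ker\omega_\zeta$ and $w$ to a section of $\ker\omega'_\zeta$. Then
$(\omega'_\zeta-\omega_\zeta)(u,w)$ is identically zero. Its term of degree $d$
is $h_\zeta(u(0),w(0))$. Hence $h\in Z_d$.

By Lemma \ref{bott} and Proposition \ref{transform}, $h=L_v\omega^0$, where $v$
can be taken real if the structures are real. After the substitution
$x\mapsto x+v(x)$ in $\omega$, the two structures agree up to order $d$.
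Iterating, we obtain a formal diffeomorphism $\phi$, tangent to the identity,
with $\phi^*\omega=\omega'$.

Now $\phi$ is a formal isometry between the metrics $g',g$ given by
\eqref{metric}. It is therefore the Taylor series of $\exp_g\circ\exp_{g'}^{-1}$,
and it converges.
\end{proof}

\begin{remark}
Every $6$-symplectic structure in dimension $4$ is flat, and so is every
$7$-symplectic structure in dimension $8$. Indeed, in these cases $S^jN^*$ is
irreducible with $|\mu_2|=j/2$. Dominance of \eqref{weight} then also requires
$j\leq2$. So $Z_d=B_d$ for all $d$, and the argument above applies from $d=1$ on.
\end{remark}

\begin{proof}[Proof of Theorem \ref{C}(a) and (c)]
Choose orthonormal $e_1,\dots,e_4$, and put
\[ g=e_1e_2e_3,\qquad g'=e_1e_2e_4,\qquad J=e_1e_4 . \]
Then $J^2=-1$, $gJ=e_2e_3e_4$ and $g'J=e_2$. Thus $J$ is symmetric for $g$ and
skew for $g'$.

Suppose that all Chern connections are equal. This connection is torsion-free
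and preserves every $\omega_a$, hence also $g$, $g'$ and $J$. Let $\Theta$ be its
curvature. The pair symmetry of the curvature of $g$ gives
\[
g(\Theta(Jx,y)z,w)=g(\Theta(z,w)Jx,y)=g(\Theta(z,w)x,Jy)=g(\Theta(x,Jy)z,w).
\]
So $\Theta(Jx,y)=\Theta(x,Jy)$. The same computation with $g'$ gives the opposite
sign. Therefore $\Theta=0$, and the $\omega_a$ are constant in affine
coordinates. The converse is clear.

In (c) we may assume that $q$ is positive and take the $e_i$ real. Then
$g(Jx,Jx)=-g(x,x)$, so $g$ has neutral signature.
\end{proof}

\subsection{Curved examples}

Choose a rational structure on $(R,q)$. Let $U=U_0\oplus U_1$ be the sum of four
copies of $\Cl(R,q)$, regarded as a graded left module. On $V=U_0\oplus U_1^*$,
with coordinates $(x,y)$, consider the flat $k$-symplectic structure
\[ \omega_a=\langle dy\wedge a\,dx\rangle . \]
It is preserved by the grading in which $x$ has weight $1$ and $y$ has weight
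$-1$. The part $Z_d^+\subset Z_d$ of weight $d+2$ consists of the forms which
involve only $x$ and $dx$. Let $N_0$ be the image of $U_0$ in $N$. Proposition
\ref{transform} gives
\begin{equation}\label{top}
Z_d^+/(B_d\cap Z_d^+)\cong H^1(Q,S^{d+2}N_0^*(1)).
\end{equation}

\begin{lemma}\label{nonzero}
The space \eqref{top} is non-zero for $d=1,2$. If $k=4$, it is non-zero for all
$d\geq1$.
\end{lemma}

\begin{proof}
For $k=4$ the bundle has the summand $\cO(-d-1,1)$, whose $H^1$ is non-zero.

Let $k\geq5$. We have $N_0=P^{\oplus4}$, where the fibre of $P$ contains every
spin representation of $\Spin(k-2)$. So the fibre of $P^*\otimes P^*$ contains the
vector representation. Taking Cartan products, we find the highest weight
$\mu=(\frac32,\frac12,\dots,\frac12)$ in $(P^*)^{\otimes3}\subset S^3N_0^*$, and
$\mu=(2,0,\dots,0)$ in $(P^*)^{\otimes4}\subset S^4N_0^*$. In both cases the
weight \eqref{weight} is dominant.
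\end{proof}

\begin{lemma}\label{magnetic}
Let $d\geq1$ and $h\in Z_d^+\setminus B_d$. Then $\omega+h$ is a $k$-symplectic
structure on $V$ which is not flat near $0$.
\end{lemma}

\begin{proof}
A tangent vector $(\xi,\eta)$ lies in the kernel of $\omega_a+h_a$ if and only if
\[ a\xi=0,\qquad h_a(\xi,\cdot)+\langle\eta,a\,\cdot\,\rangle=0 . \]
If $q(a)\neq0$, the only solution is zero. Let $a\neq0$ be isotropic. Then $h_a$
restricts to zero on $\ker a$, so the second equation can be solved for each
$\xi\in\ker a$. The kernel thus has the same dimension as for $h=0$, and
$\omega+h$ is $k$-symplectic.

Suppose that it is flat. Then $\phi^*\omega=\omega+h$ for a germ $\phi$ tangent
to the identity. Let $v$ be the first non-linear term of $\phi$. We have
$L_v\omega\neq0$, because the Killing fields of a constant metric are affine.
Comparing the lowest terms gives $h=L_v\omega$, a contradiction.
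\end{proof}

The structure $\omega+h$ has the same $(d-1)$-jet as $\omega$. So the two lemmas
complete the proof of Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{C}(b)]
The spaces $Z_d$ and $B_d$ are defined over $\Q$. Choose a rational
$h\in Z_1^+\setminus B_1$. The value of $h$ at a point $x$ lies in $Z_0^+$, and
$Z_0=B_0$ by Lemma \ref{bott}. So this value is $L_v\omega$ for a linear vector
field $v$ of weight $2$, that is, for a linear map $t(x,\cdot)\colon U_0\to U_1^*$.
We can choose $t$ bilinear and rational. After multiplying $h$ by an integer, $t$
is integral in a rational basis. Now
\[ \omega_a+h_a=\bigl\langle(dy+t(x,dx))\wedge a\,dx\bigr\rangle . \]
These forms are left invariant for the nilpotent group law
\[ (x',y')\cdot(x,y)=(x'+x,\ y'+y-t(x',x)). \]
Divide the real points of this group by the integral points, or the complex
points by the $\Z[\sqrt{-1}]$-points. The quotient is compact, and it is non-flat
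by Lemma \ref{magnetic}.
\end{proof}

\section{Absolutely trianalytic tori in instanton moduli spaces}\label{tori}

We translate several instantons on an abelian surface independently and take
their tensor product. This gives a compact family of irreducible instantons which
exists on every deformation of the surface. We then remove the one deformation of
the moduli space which does not come from the surface.

\subsection{Moduli of sheaves on an abelian surface}

Let $A$ be an abelian surface with $\operatorname{NS}(A)=\Z H$. For coprime
integers $r\geq3$ and $c\geq1$, let $M(r,c)$ be the moduli space of stable
sheaves with Mukai vector $v=(r,0,-c)$. Here $v^2=2rc$.

\begin{theorem}[Yoshioka, {\cite[Theorems 0.1, 0.2 and \S4]{Y}}]\label{yosh}
The space $M(r,c)$ is a connected projective manifold of dimension $2rc+2$. Its
Albanese map to $\hat A\times A$ is given by the determinant of a sheaf and the
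determinant of its Fourier transform. Translations and twists by $\hat A$ permute
the fibres transitively. A fibre $K$ is a hyperk\"ahler manifold of generalized
Kummer type. The Mukai homomorphism $\theta\colon v^\perp\to H^2(K,\Z)$ is a Hodge
isometry.
\end{theorem}

We have $v^\perp=H^2(A,\Z)\oplus\Z\delta$ with $\delta=(r,0,c)$. So $b_2(K)=7$ and
$K$ has Picard number two. Let $M^0\subset M(r,c)$ and $K^0\subset K$ be the open
sets of slope stable locally free sheaves. Duality $E\mapsto E^*$ is an
involution $\tau$ of $M^0$.

\begin{lemma}\label{codim}
Let $c\geq r^2$.
\begin{enumerate}
\item[(a)] The complements of $M^0$ and $K^0$ have codimension at least
$\min(r-1,\,c+2-r^2)$.
\item[(b)] At a fixed point of $\tau$, both eigenspaces of $d\tau$ have dimension
at least $(r-2)c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A sheaf which is not slope stable is an extension of $E''$ by $E'$, both slope
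semistable of slope zero. Their Mukai vectors are $v'=(r',0,-c')$ and
$v''=(r'',0,-c'')$, with $c',c''\geq0$ by Bogomolov's inequality. Hence
$\langle v',v''\rangle=r'c''+r''c'\geq c$.

The stack of such extensions has dimension at most the sum of $\ext^1-\hom$ over
the pairs $(E',E')$, $(E'',E'')$, $(E'',E')$. For slope semistable sheaves of
equal slope, $\hom$ is at most the product of the ranks. By Riemann--Roch and
Serre duality, the sum is therefore at most
\[
v'^2+v''^2+\langle v',v''\rangle+r'^2+r''^2+r'r''\leq v^2-c+r^2-1 .
\]
The stack of stable sheaves has dimension $v^2+1$. This gives codimension at least
$c+2-r^2$.

Slope stable sheaves of colength $l\geq1$ in their double dual form a family of
dimension at most $2r(c-l)+2+l(r+1)$, by \cite[Theorem 6.A.1]{HL}. Its
codimension is at least $r-1$. The set $M^0$ is invariant under $A\times\hat A$,
so the same estimates hold in $K$.

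(b) If $E\cong E^*$, the eigenspaces in $H^1(\End E)$ are $H^1(S^2E)$ and
$H^1(\Lambda^2E)$. The Euler characteristics of these two bundles are
$-(r\pm2)c$.
\end{proof}

Fix $m$ and distinct odd primes $r_1,\dots,r_{m+2}$, and put $r=\prod r_i$. Simple
Lie algebras have only finitely many irreducible representations of dimensions
$r_1,\dots,r_{m+2}$. Let $\Sigma$ be the finite set of ratios of their Dynkin
indices. Choose integers $c_i\geq r^2+2$ such that
\[
c_i\,r/r_i\equiv2\pmod{r_i},\qquad c_i/c_j\notin\Sigma\quad(i\neq j).
\]
Put $c=\sum c_i\,r/r_i$. Both $c$ and $c-1$ are coprime to $r$, and $c_i$ is
coprime to $r_i$.

By Lemma \ref{codim}(a) there are slope stable bundles $E_i\in M(r_i,c_i)$. After
a twist, their determinants are trivial. Self-dual bundles have codimension
greater than $\dim\hat A$ by Lemma \ref{codim}(b). So we may assume that no twist
of $E_1$ by an element of $\hat A$ is self-dual.

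\begin{proposition}\label{tensor}
For each $a\in A^{m+2}$, the bundle $E(a)=\bigotimes t_{a_i}^*E_i$ is slope stable
and is not self-dual. The pullback of the symplectic form under the resulting map
$A^{m+2}\to M(r,c)$ is a non-zero multiple of
\begin{equation}\label{form}
\sum_i (c_i/r_i)\operatorname{pr}_i^*\sigma_A .
\end{equation}
\end{proposition}

\begin{proof}
Give $E_i$ its Hermite--Einstein connection for the flat metric in the class $H$
(\cite{D}). Let $\Theta_i$ be the curvature, and let $\mathfrak h_i$ be the Lie
algebra of the closure of the holonomy group in $\operatorname{SU}(r_i)$.

The holonomy representation is irreducible of prime dimension. By Clifford's
theorem, $\mathfrak h_i$ either acts irreducibly or acts by a sum of characters.
In the second case $E_i$ becomes a sum of line bundles of degree zero on a finite
\'etale cover of $A$. This cover has Picard number one, so $c_i=0$, which is
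false. Hence $\mathfrak h_i$ acts irreducibly. It is therefore semisimple, and it
is simple because $r_i$ is prime.

Translation does not change these algebras. The joint holonomy algebra of the
bundles $t_{a_i}^*E_i$ is a subalgebra of $\bigoplus\mathfrak h_i$ which surjects
onto each summand. If it is proper, then by Goursat's lemma its image in some
$\mathfrak h_i\oplus\mathfrak h_j$ is the graph of an isomorphism. This
isomorphism identifies the two curvature forms. By Chern--Weil theory, $c_i/c_j$
is then a ratio of Dynkin indices, contrary to our choice. So the joint algebra is
$\bigoplus\mathfrak h_i$. It acts irreducibly on the tensor product, and $E(a)$ is
slope stable.

An isomorphism $E(a)\cong E(a)^*$ would be parallel. The fibre of $E_1$ would then
carry a non-zero $\mathfrak h_1$-invariant bilinear form, unique up to a scalar.
Such forms span a flat line bundle, so $E_1\cong E_1^*\otimes L$ with $L\in\hat A$.
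The twist of $E_1$ by a square root of $L^{-1}$ would be self-dual, which we have
excluded.

Translation of the $i$-th factor along a vector $\xi$ of type $(1,0)$ has
Kodaira--Spencer class $\iota_\xi\Theta_i$. Mukai's form is
$\int_A\tr(\alpha\wedge\beta)\wedge\sigma_A$. Different factors are orthogonal,
because $\tr\Theta_i=0$. Since $\Theta_i$ has type $(1,1)$, we have
\[
2\tr(\iota_\xi\Theta_i\wedge\iota_\eta\Theta_i)
=\pm\,\iota_\eta\iota_\xi\tr(\Theta_i\wedge\Theta_i).
\]
So the $i$-th factor contributes a universal non-zero multiple of
$(r/r_i)\,c_i\,\sigma_A(\xi,\eta)$.
\end{proof}

\subsection{The variety $Y$}

Let $K\subset M(r,c)$ be the Albanese fibre through $E(0)$. Its sheaves have
trivial determinant. By Lemma \ref{codim}, $K\setminus K^0$ has codimension at
least four.

The morphism of J.~Li to the Donaldson--Uhlenbeck space identifies two sheaves
exactly when the graded sheaves of their slope Jordan--H\"older filtrations have
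the same double dual and the same cycle of singularities
(\cite[Theorems 8.2.8, 8.2.11]{HL}). Let $\pi\colon K\to X$ be the Stein
factorization of its restriction to $K$. It is an open embedding on $K^0$.

\begin{proposition}\label{variety}
Duality induces a regular symplectic involution $\tau$ of $X$, which acts
trivially on $H^2(X,\Q)$. The quotient $Y=X/\tau$ is an irreducible symplectic
variety with $\Q$-factorial terminal singularities and $b_2(Y)=6$.
\end{proposition}

\begin{proof}
Choose a slope stable bundle $G\in M(r,c-1)$ and a point $p\in A$. The kernels of
the surjections $G\to\cO_p$ form a $\PP^{r-1}\subset M(r,c)$. It lies in an
Albanese fibre, which we may assume to be $K$, and it is contracted by $\pi$.

Since $K$ has Picard number two, the contracted curves span a line in $H_2(K,\Q)$.
Its annihilator is $H^2(X,\Q)$ (\cite[\S2]{BL1}). For $\alpha\in H^2(A)$, the class
$\theta(\alpha)$ is, up to sign, the slant product of $\alpha$ with $\ch_2$ of a
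universal sheaf. It vanishes on $\PP^{r-1}$. Comparing dimensions, we get
\[ H^2(X,\Q)=\theta(H^2(A,\Q)). \]

By Serre duality, the Fourier transform of $E^*$ is the dual of the transform of
$E$, pulled back by $-1$ and shifted by an even integer. The determinants of the
two transforms are algebraically trivial, so they are equal. Hence $\tau$
preserves $K^0$.

Duality fixes $\ch_2$ of a universal bundle and changes the signs of $\ch_1$ and
$\ch_3$. So on $H^2(K)=H^2(K^0)$ it fixes $\theta(H^2(A))$ and sends
$\theta(\delta)$ to $-\theta(\delta)$. In particular it preserves $\sigma$ and an
ample class of $X$. It is an isomorphism in codimension one, so it is regular on
$X$. Thus $Y$ is a projective symplectic variety with $b_2(Y)=6$.

The rational divisor class group of $X$ is spanned by $\theta(H)$ and
$\theta(\delta)$. Its invariant part is spanned by an ample class, so $Y$ is
$\Q$-factorial. The singular locus of $Y$ lies in the image of the union of
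$K\setminus K^0$ and the fixed locus of $\tau$. By Lemma \ref{codim} it has
codimension at least four, so $Y$ is terminal (\cite{N1}).

Removing a subset of codimension at least two from $K$ changes neither its
fundamental group nor its holomorphic forms. Hence the only covers of $Y$ which
are \'etale in codimension one are $Y$ and $X$. On both, $\sigma$ generates the
holomorphic forms of the smooth locus.
\end{proof}

\subsection{Deformations of the torus}

Let $\Def(K,\delta)\subset\Def(K)$ be the smooth four-dimensional hypersurface on
which $\theta(\delta)$ keeps type $(1,1)$. Equivalently, it is the locus on which
the class of a line in $\PP^{r-1}$ remains a Hodge class.

\begin{proposition}\label{deform}
There is a family of tori $T_t$ of dimension $2m$ over $\Def(K,\delta)$, with
holomorphic immersions $T_t\to K_t$. The image of $T_0$ consists of bundles $E(a)$.
\end{proposition}

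\begin{proof}
Let $A_t$, $t\in D$, be the Kuranishi family of the complex torus $A$. Here
$\dim D=4$, and we shrink $D$ when needed. Simple sheaves on the $A_t$ have a
relative moduli space (\cite{KO}). It is smooth over $D$ at sheaves with $c_1=0$.
Indeed, the trace identifies the obstruction to deforming such a sheaf with the
obstruction to deforming its determinant (\cite{Mu}, \cite[\S4.5]{HL}), and the
latter vanishes.

Non-isomorphic sheaves in $M(r,c)$ have no non-zero maps between them, so they have
disjoint neighbourhoods in this moduli space. Also, $M(r,c)$ is compact and open in
the central fibre. Hence it has a neighbourhood which is a smooth proper family of
K\"ahler manifolds $M_t$ over $D$.

The bundles $E_i$ deform over $D$. The tensor products of their translates remain
simple, and they define a family of maps $A_t^{m+2}\to M_t$. Let $K_t$ be the
Albanese fibre through the image of the origin. The composite maps
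$A_t^{m+2}\to\operatorname{Alb}(M_t)$ are homomorphisms. Their connected kernels
form a family of subtori of codimension at most four.

For very general $t$, the torus $A_t$ is simple and $\End(A_t)=\Z$. So the connected
kernel is $A_t\otimes\Lambda'$ for a lattice $\Lambda'\subset\Z^{m+2}$ of rank at
least $m$. The same then holds for all $t$. Choose a primitive sublattice
$\Lambda\subset\Lambda'$ of rank $m$, and put $T_t=A_t\otimes\Lambda$. It maps to
$K_t$.

On $T_0$ the form \eqref{form} is the tensor product of $\sigma_A$ with a positive
definite form on $\Lambda$, so it is non-degenerate. Hence $\sigma_t$ pulls back to
a symplectic form on $T_t$, and $T_t\to K_t$ is an immersion.

It remains to study the classifying map $D\to\Def(K)$. The bundle $G$ deforms, so
the subvariety $\PP^{r-1}$ deforms in $M_t$. The action of $A_t\times\hat A_t$ moves
it into $K_t$. Therefore $D$ maps to $\Def(K,\delta)$. The class of a holomorphic
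symplectic form on a torus determines its complex structure. So the period of $K_t$
determines the marked torus $T_t$, and with it the point $t$. Thus
$D\to\Def(K,\delta)$ is an injective map of smooth four-dimensional germs, and hence
an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use three results on deformations. By \cite[\S4]{BL1}, $\pi$ extends to
contractions $K_t\to X_t$ over $\Def(K,\delta)$, and the $X_t$ form the universal
locally trivial deformation of $X$. The locally trivial deformation spaces of $X$
and $Y$ are smooth of dimension $b_2-2=4$ and satisfy the local Torelli theorem
(\cite{BL2}). Finally, all deformations of $Y$ are locally trivial, since $Y$ is
$\Q$-factorial and terminal (\cite{N2}).

The involution $\tau$ acts trivially on $H^2(X,\Q)$. By the local Torelli theorem it
extends to all $X_t$. The quotients $Y_t=X_t/\tau$ form a deformation of $Y$ over a
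smooth four-dimensional base, with injective period map. This is therefore the
Kuranishi family of $Y$.

By Proposition \ref{tensor}, the image of $T_0$ avoids the exceptional locus of $\pi$
and the fixed locus of $\tau$. By compactness the same holds for small $t$. This
gives the immersions $T_t\to Y_t^{\reg}$.

We now prove that they are trianalytic, following the argument of \cite{V1}. Let $q$
be the Beauville--Bogomolov form on $H^2(Y,\C)$. The periods $\sigma_t$ fill an open
subset of the quadric $q=0$, and $\sigma_t^{m+1}$ vanishes on $T_t$. So the
polynomial $\int_T\alpha^{2m}$ vanishes to order $m$ along this quadric. Hence
\begin{equation}\label{fujiki}
\int_T\alpha^{2m}=\mathrm{const}\cdot q(\alpha)^m .
\end{equation}

Each K\"ahler class on $Y_t$ contains a current $\omega_I$ with bounded potentials
which is a Ricci-flat K\"ahler metric on $Y_t^{\reg}$ (\cite{EGZ}). The form
$\sigma_t$ is parallel (\cite{CGGN}). It spans the holomorphic $2$-forms, so after
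rescaling it is $\omega_J+\sqrt{-1}\,\omega_K$ for a hyperk\"ahler structure on
$Y_t^{\reg}$.

The top powers of $\omega_I$ and $\omega_J$ are equal. The Fujiki relation on $Y_t$
then gives $q(\omega_I)=q(\omega_J)$. By \eqref{fujiki},
\[
\int_{T_t}\omega_J^{2m}=\int_{T_t}\omega_I^{2m}=(2m)!\operatorname{Vol}(T_t).
\]
This is the case of equality in Wirtinger's inequality for $J$. The tangent spaces of
$T_t$ are therefore preserved by both $I$ and $J$, and the image is trianalytic.
\end{proof}

\section{Further remarks and open questions}

We have not decided whether a smooth compact hyperk\"ahler manifold of maximal
holonomy can contain an absolutely trianalytic torus. Theorem \ref{A} restricts the
possible proofs of non-existence. Near $T_t$, the variety $Y_t$ is a smooth
hyperk\"ahler manifold, and the torus follows all its deformations. An argument which
uses only a neighbourhood of the torus, together with properties shared by all
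irreducible symplectic varieties, must therefore fail for $b_2=6$.

\begin{question}
For which values of $b_2$ does the conclusion of Theorem \ref{A} hold for some
irreducible symplectic variety? A related problem, suggested by the normal bundle, is
to find the values of $k$ for which a very general $k$-symplectic torus carries a
stable bundle with $c_1=0$ and $c_2\neq0$.
\end{question}

\begin{question}
Let $k\geq5$. Which $2$-jets are realized by $k$-symplectic structures? Is every
compact $k$-symplectic manifold locally homogeneous?
\end{question}

{\small
\begin{thebibliography}{CGGN}

\bibitem[BL1]{BL1} B. Bakker, C. Lehn, \emph{A global Torelli theorem for singular
symplectic varieties}, J. Eur. Math. Soc. 23 (2021).

\bibitem[BL2]{BL2} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic
varieties}, J. reine angew. Math. 790 (2022).

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

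\bibitem[CGGN]{CGGN} B. Claudon, P. Graf, H. Guenancia, P. Naumann, \emph{K\"ahler
spaces with zero first Chern class: Bochner principle, Albanese map and fundamental
groups}, J. reine angew. Math. 786 (2022).

\bibitem[CGT]{CGT} E. Corrigan, P. Goddard, S. Templeton, \emph{Instanton Green
functions and tensor products}, Nucl. Phys. B 151 (1979).

\bibitem[D]{D} S. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex
algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular
K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[vGR]{vGR} B. van Geemen, A. Rapagnetta, \emph{Hyperk\"ahler sixfolds, abelian
fourfolds of Weil type and a Hodge class}, arXiv:2607.18341.

\bibitem[GGK]{GGK} D. Greb, H. Guenancia, S. Kebekus, \emph{Klt varieties with trivial
canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol.
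23 (2019).

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JV]{JV} M. Jardim, M. Verbitsky, \emph{Trihyperk\"ahler reduction and
instanton bundles on $\C\PP^3$}, Compos. Math. 150 (2014).

\bibitem[KO]{KO} S. Kosarew, C. Okonek, \emph{Global moduli spaces and simple
holomorphic bundles}, Publ. RIMS 25 (1989).

\bibitem[Ku]{Ku} N. Kurnosov, \emph{Absolutely trianalytic tori in the generalized
Kummer variety}, Adv. Math. 298 (2016).

\bibitem[MS]{MS} S. Merkulov, L. Schwachh\"ofer, \emph{Classification of irreducible
holonomies of torsion-free affine connections}, Ann. of Math. 150 (1999).

\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on
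an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[N1]{N1} Y. Namikawa, \emph{A note on symplectic singularities},
arXiv:math/0101028.

\bibitem[N2]{N2} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic
varieties}, J. reine angew. Math. 599 (2006).

\bibitem[NP]{NP} P. Nurowski, M. Przanowski, \emph{A four-dimensional example of a Ricci
flat metric admitting almost-K\"ahler non-K\"ahler structure}, Class. Quantum Grav. 16
(1999).

\bibitem[Sa]{Sa} S. Salamon, \emph{Special structures on four-manifolds}, Riv. Mat.
Univ. Parma 17 (1991).

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, \emph{$k$-symplectic structures and
absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom. Phys. 92
(2015); arXiv:1409.1100.

\bibitem[V1]{V1} M. Verbitsky, \emph{Tri-analytic subvarieties of hyperk\"ahler
manifolds}, Geom. Funct. Anal. 5 (1995).

\bibitem[V2]{V2} M. Verbitsky, \emph{Trianalytic subvarieties of the Hilbert scheme of
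points on a K3 surface}, Geom. Funct. Anal. 8 (1998).

\bibitem[Y]{Y} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. 321 (2001).

\end{thebibliography}
}

\end{document}
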